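\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{Generalizations of Schur's theorem with independent moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel and Lovejoy interpreted $\prod_{r=1}^n\prod_{k\ge1}(1+y_rq^k)$ in terms of partitions in $2^n-1$ colors with difference conditions, and asked for the same when each $y_r$ has its own modulus and residue. We answer this question bijectively, for all moduli and residues. The answer extends to overpartitions, where it contains theorems of Dousse and Velenik. We also prove that eventually periodic conditions on the smallest part and on consecutive differences suffice exactly when all the moduli are equal.
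\end{abstract}

\maketitle

\section{Introduction}

Schur's partition theorem \cite{Sc} identifies $\prod_{k\ge1}(1+q^{3k-2})(1+q^{3k-1})$ as the generating function for partitions with gaps at least $3$ and no two consecutive multiples of $3$. Alladi and Gordon \cite{AG} derived it from an identity for three-colored partitions, and Corteel and Lovejoy \cite{CL} extended that identity to $2^n-1$ colors.

For us a \emph{color} is a nonempty subset of $\{1,\dots,n\}$, and $c_i$ is the color of the part $\lambda_i$. In generating functions, the exponent of $q$ is the sum $|\lambda|$ of the parts, and the exponent $x_r$ of $y_r$ is the number of parts whose color contains $r$. For subsets $c,c'$ of a totally ordered set, put $\delta(c,c')=1$ if every element of $c$ is smaller than every element of $c'$ (in particular, if either set is empty), and $\delta(c,c')=0$ otherwise.

\begin{theorem}[Corteel--Lovejoy]\label{cl}
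The colored partitions $\lambda_1+\dots+\lambda_s$ with
\begin{equation}\label{clcond}
\lambda_s\ge|c_s|,\qquad \lambda_i-\lambda_{i+1}\ge|c_i|+\delta(c_i,c_{i+1})
\end{equation}
have generating function $\prod_{k\ge1}(1+y_1q^k)\cdots(1+y_nq^k)$.
\end{theorem}

Dousse \cite{Do} and Velenik \cite{Ve} have extended this theorem to overpartitions, and Konan \cite{Ko1} has interpreted the same product with a different set of colors. In these results, and in their dilations, all the $y_r$ share one modulus. Corteel and Lovejoy closed their paper by asking for an interpretation of
\begin{equation}\label{product}
\prod_{k=1}^\infty(1+y_1q^{M_1k-R_1})(1+y_2q^{M_2k-R_2})\cdots(1+y_nq^{M_nk-R_n})
\end{equation}
by partitions in $2^n-1$ colors with tractable difference conditions. They settled the case $M_2=\dots=M_n=1$ by adding congruences between non-consecutive parts \cite[Theorem 3]{CL}. As far as we know, the general case has remained open.

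Here we treat all integers $0\le R_r<M_r$, with no divisibility assumption. Number the factors so that
\[
M_1\ge\dots\ge M_n,\qquad R_r\ge R_{r+1}\ \text{ whenever } M_r=M_{r+1}.
\]
The \emph{modulus} of a color is $M(c)=\max_{r\in c}M_r$. For $d\ge1$ let
\[
\omega_d(c)=\sum_{r\in c,\ M_r\le d}M_r,\qquad \rho_d(c)=\sum_{r\in c,\ M_r\le d}R_r,
\]
and for a sequence $\lambda_1,\dots,\lambda_s$ of colored integers let
\[
h_d(i)=\lambda_i+\rho_d(c_i)-\sum_{\ell=i}^s\omega_d(c_\ell).
\]
Given colors $c,c'$, put $d=\min(M(c),M(c'))$, and let $\hat c$ and $\hat c'$ consist of their elements $r$ with $M_r=d$. Define
\[
\varepsilon(c,c')=
\begin{cases}
d\,\delta(\hat c,\hat c'), & M(c)=M(c'),\\
1+(d-R_{\min\hat c'})\,\delta(\hat c,\hat c'), & M(c)>M(c'),\\
R_{\max\hat c}\,\delta(\hat c,\hat c'), & M(c)<M(c').
\end{cases}
\]
Finally, call indices $i<j$ \emph{neighbors} if $M(c_\ell)<\min(M(c_i),M(c_j))$ for all $i<\ell<j$. Consecutive indices are always neighbors.

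\begin{theorem}\label{main}
Let $A(x_1,\dots,x_n;m)$ be the number of tuples $(\mu_1,\dots,\mu_n)$ of total size $m$, where $\mu_r$ is a partition into $x_r$ distinct parts congruent to $-R_r$ modulo $M_r$. Let $B(x_1,\dots,x_n;m)$ be the number of colored partitions $\lambda_1>\dots>\lambda_s$ of $m$ in which $x_r$ of the colors contain $r$ and
\begin{itemize}
\item[(i)] for each $i$, the number $h_d(i)$ is a nonnegative multiple of $d=M(c_i)$;
\item[(ii)] for all neighbors $i<j$, we have $h_d(i)-h_d(j)\ge\varepsilon(c_i,c_j)$, where $d=\min(M(c_i),M(c_j))$.
\end{itemize}
Then $A(x_1,\dots,x_n;m)=B(x_1,\dots,x_n;m)$.
\end{theorem}

Written out, (ii) is the difference condition
\[
\lambda_i-\lambda_j\ \ge\ \sum_{\ell=i}^{j-1}\omega_d(c_\ell)-\rho_d(c_i)+\rho_d(c_j)+\varepsilon(c_i,c_j).
\]
There are at most $2s$ such conditions, since on each side an index has at most one neighbor of equal or larger modulus. There is one congruence for each part, all bounds and residues depend only on the colors, and every sequence of colors occurs. When all $M_r=1$ we recover Theorem \ref{cl}, and when $M_2=\dots=M_n=1$ we recover \cite[Theorem 3]{CL}.

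For example, take $(M_1,M_2,M_3)=(3,2,2)$ and $(R_1,R_2,R_3)=(1,1,0)$. The triples counted by $A(1,1,1;11)$ are
\[
(8,1,2),\ (2,7,2),\ (2,5,4),\ (2,3,6),\ (2,1,8),
\]
and, listing the elements of each color as a subscript, the partitions counted by $B(1,1,1;11)$ are
\[
(11_{123}),\ (9_{23},2_1),\ (8_3,3_{12}),\ (7_2,4_{13}),\ (6_3,4_1,1_2).
\]

The proof also works for overpartitions. A \emph{colored overpartition} is a sequence $\lambda_1\ge\dots\ge\lambda_s>0$ of colored parts in which the first part of each size may be overlined. Let $T$ be the set of indices of the non-overlined parts, let $N_g(i)$ be the number of $\ell\le i$ with $M(c_\ell)\ge g$, and put
\[
\theta_d(i)=\sum_{g=1}^d\#\{t\in T: N_g(i)<t\le N_g(s)\}.
\]

\begin{theorem}\label{over}
Consider the colored overpartitions that satisfy (i) and (ii) with $h_d+\theta_d$ in place of $h_d$. Give each $t\in T$ the weight $z_1$ if $t\le x_1$, and $z_2$ otherwise. With $z_r=z_2$ for $r\ge2$, their generating function is
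\[
\prod_{r=1}^n\prod_{k=1}^\infty\frac{1+y_rq^{M_rk-R_r}}{1-z_ry_rq^{M_rk-R_r}}.
\]
\end{theorem}

When all $M_r=1$, the conditions are \eqref{clcond} with the required difference lowered by $1$ if $\lambda_{i+1}$ is not overlined. In that case $z_1=z_2$ gives Dousse's theorem \cite{Do} (after subtracting $|c_i|$ from $\lambda_i$), and $z_2=0$ gives Velenik's \cite{Ve}.

One might hope for a version of Theorem \ref{main} that, like Theorem \ref{cl}, restricts only the smallest part and the differences of consecutive parts. For unequal moduli there is none, even if these quantities may be subjected to any finite combination of inequalities and congruences.

\begin{theorem}\label{nogo}
The following are equivalent.
\begin{itemize}
\item[(a)] There are eventually periodic, possibly empty, sets $D(c)\subseteq\mathbb Z_{>0}$ and $D(c,c')\subseteq\mathbb Z_{\ge0}$ such that \eqref{product} generates the colored sequences with $\lambda_s\in D(c_s)$ and $\lambda_i-\lambda_{i+1}\in D(c_i,c_{i+1})$ for $i<s$.
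\item[(b)] $M_1=\dots=M_n$.
\end{itemize}
\end{theorem}

Section 2 recasts Theorem \ref{cl} as an insertion of letters into words. In Section 3 we prove Theorem \ref{main} by running this insertion once for each modulus, from the largest to the smallest, with the residues of the existing parts serving as extra letters. Theorems \ref{over} and \ref{nogo} are proved in Section 4, and Section 5 gives some applications.

\section{The basic insertion}

Let $\mathcal A$ be a finite totally ordered set of \emph{letters}, with $0\notin\mathcal A$. A \emph{word} is a sequence $w=\cdots w_3w_2w_1$ of letters and zeros, infinite to the left, with finitely many letters. The entry $w_p$ has \emph{position} $p$. Inserting or deleting an entry moves everything on its left by one place. A \emph{run} is a maximal block of adjacent letters that increases strictly from left to right, and its position is that of its leftmost letter.

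List the runs from left to right, with positions $\Lambda_1>\dots>\Lambda_s$ and sets of letters $C_1,\dots,C_s$. Between the $i$th run and the next there are $\Lambda_i-\Lambda_{i+1}-|C_i|$ zeros, and maximality says that this number is at least $\delta(C_i,C_{i+1})$. Hence words correspond bijectively to the sequences $(\Lambda,C)$ satisfying \eqref{clcond}. We write $s(w)=s$ and $|w|=\sum\Lambda_i$. These words are another form of the conjugate partitions in \cite[Theorem 5]{CL}; compare the flat partitions of \cite{Ko2}.

The statistic $|w|$ is a kind of major index, and the next lemma adapts the insertion method of Carlitz \cite{Ca} and of Haglund, Loehr and Remmel \cite{HLR}, which is used in \cite{JZ,No} to prove shuffle theorems. The division into small and large parts is that of \cite{AG,Br,CL}. It is important for us that the inserted letter may lie anywhere in the order.

\begin{lemma}\label{insert}
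Let $r\in\mathcal A$, and let $u$ be a word with $S$ runs and no letter $r$. There is a bijection $\tau\mapsto w$ from the partitions into distinct parts to the words that reduce to $u$ when every $r$ is deleted. It satisfies $|w|=|u|+|\tau|$, the number of $r$'s in $w$ is the number of parts of $\tau$, and $s(w)-S$ is the number of parts of $\tau$ exceeding $S$.
\end{lemma}

\noindent{\bf Proof.} Let $v$ be any word. For $p\ge0$, \emph{gap} $p$ is the place between $a=v_{p+1}$ and $b=v_p$, where $v_0=0$. The \emph{slot} of a run is the gap, inside it or at one of its ends, that separates its letters $<r$ from its letters $\ge r$. Two runs cannot share a slot, since then $a<r\le b$, and $a,b$ would lie in one run. The remaining gaps are \emph{free}. Whether a gap is a slot depends only on $a$ and $b$: a gap inside a run is a slot when $a<r\le b$, and any other gap is a slot when $a$ is a letter $<r$ or $b$ is a letter $\ge r$.

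Label the slots $1,\dots,s(v)$ from the left, and the free gaps $s(v)+1,s(v)+2,\dots$ from the right. If the $k$th run does not contain $r$, then an $r$ inserted in its slot joins that run, no runs merge, and the positions of the first $k$ runs increase by one. Thus $|v|$ increases by $k$.

Next let gap $p$ be free, with $e$ slots on its left. Of the $p$ gaps on its right, $s(v)-e$ are slots, so its label is $e+p+1$. When $r$ is inserted there, one of three things happens.
\begin{itemize}
\item[(a)] The gap is not inside a run. Then $r$ forms a run by itself at position $p+1$, and $e$ runs move up by one.
\item[(b)] The gap is inside a run and $r\le a<b$. Then a new run starts with $r$ at position $p+1$, and $e$ runs move up by one.
\item[(c)] The gap is inside a run and $a<b<r$. Then a new run starts with $b$ at position $p$, and $e+1$ runs move up by one.
\end{itemize}
In each case $s(v)$ increases by one and $|v|$ increases by the label.

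In all these insertions $b\ne r$. So afterwards the gap on the left of the new $r$ is a slot, the gap on its right is free, and every other gap keeps its status. We can now describe the bijection.

\medskip
$\bullet$ {\bf Step 1.} For each part $k\le S$ of $\tau$, insert $r$ in the $k$th slot of $u$. The result $u'$ has $S$ runs.

$\bullet$ {\bf Step 2.} Write the other parts in increasing order as $S+j+f_j$, where $j=1,2,\dots$ and $0\le f_1\le f_2\le\cdots$. For each $j$ in turn, insert $r$ in the free gap that has $f_j$ free gaps on its right. There are $S+j-1$ runs at that moment, so this gap has label $S+j+f_j$.
\medskip

The assertions about $|w|$ and $s(w)$ follow. Each insertion in Step 2 replaces a free gap by one slot and one free gap. Hence the multiset $\{f_j\}$ records how many copies of $r$ are placed in each free gap of $u'$, and these numbers are arbitrary.

Conversely, a word reducing to $u$ is specified by the number of $r$'s in each gap of $u$. The occupied slots determine the parts $\le S$, and so $u'$. The free gaps of $u'$ are those of $u$ together with one for each occupied slot, so the remaining $r$'s determine the $f_j$ uniquely. \qed

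\medskip
Inserting $1,\dots,n$ successively into the zero word gives Theorem \ref{cl}.

\section{Proof of Theorem \ref{main}}

Let $\mathcal B$ be the set of all finite sequences of colored integers satisfying (i) and (ii). We do not assume that they are positive or decreasing, as this will follow. Put $d=M_n$ and $G=\{r:M_r=d\}$. Call an index $i$ \emph{new} if $c_i\subseteq G$, and \emph{old} otherwise. Call a sequence $\lambda$ \emph{admissible} if it satisfies the instances of (i) and (ii) that involve this $d$. These are (i) for new $i$, and (ii) for $j=i+1$ when at least one of $i,i+1$ is new. Let $\pi(\lambda)$ be the sequence of the numbers $h_d(i)$ for old $i$, with colors $c_i\setminus G$.

\begin{proposition}\label{stage}
Let $\kappa$ be a colored partition whose colors are disjoint from $G$ and whose parts differ by at least $d$. Then every admissible $\lambda$ with $\pi(\lambda)=\kappa$ is a partition whose parts differ by at least $d$. These $\lambda$ are in bijection with the tuples $(\mu_r)_{r\in G}$, where $\mu_r$ is a partition into distinct parts congruent to $-R_r$ modulo $d$. Under the bijection, $|\lambda|=|\kappa|+\sum_{r\in G}|\mu_r|$, and the number of parts of $\mu_r$ is the number of $c_i$ containing $r$.
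\end{proposition}

\noindent{\bf Proof.} Take $\mathcal A=G\cup\{*_0,\dots,*_{d-1}\}$, and set $R(r)=R_r$ and $R(*_t)=t$. Order $\mathcal A$ so that letters with larger $R$ come first. Among letters with equal $R$, put the star first and then the elements of $G$ in their natural order. By our numbering of the factors, this induces the natural order on $G$, and
\begin{equation}\label{star}
*_t<r\iff t\ge R_r.
\end{equation}

$\bullet$ {\bf Step 1.} Write $\kappa_j=dk_j-\sigma_j$ with $0\le\sigma_j<d$, so that $k_j\ge1$. Since $\kappa_j-\kappa_{j+1}\ge d$, we have $k_j-k_{j+1}\ge1$, with strict inequality if $\sigma_j>\sigma_{j+1}$. Let $u$ be the word with $*_{\sigma_j}$ at position $k_j$ and zeros elsewhere. All its runs have length one.

\medskip
$\bullet$ {\bf Step 2.} Replace each part $dk-R_r$ of $\mu_r$ by $k$, obtaining a partition $\tau_r$ into distinct parts. Apply Lemma \ref{insert} to $\tau_r$ for each $r\in G$, in increasing order. This is a bijection onto the words $w$ that reduce to $u$ when the letters of $G$ are deleted. No run of $w$ contains two stars, for they would lie in one run of $u$.

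\medskip
$\bullet$ {\bf Step 3.} Let $(\Lambda,C)$ describe the runs of $w$, and put
\begin{equation}\label{dilate}
\lambda_i=d\Lambda_i-\sum_{x\in C_i}R(x).
\end{equation}
Form the colors $c_i$ from the $C_i$ by replacing the $j$th star of $w$ with the elements of the color of $\kappa_j$. Since $|w|=|u|+\sum|\tau_r|$, we have $|\lambda|=|\kappa|+\sum|\mu_r|$.

Let $t_i$ be the subscript of the star in $C_i$, with $t_i=0$ if there is none. Then \eqref{dilate} is equivalent to
\begin{equation}\label{hform}
h_d(i)=d\Bigl(\Lambda_i-\sum_{\ell\ge i}|C_\ell\cap G|\Bigr)-t_i.
\end{equation}
For old $i$, the expression in parentheses is the position of the star once the letters of $G$ are deleted. Hence $\pi(\lambda)=\kappa$.

With $Z_i=\Lambda_i-\Lambda_{i+1}-|C_i|\ge0$, we also have
\[
\lambda_i-\lambda_{i+1}=dZ_i+\sum_{x\in C_i}(d-R(x))+\sum_{x\in C_{i+1}}R(x).
\]
This is at least $d$ if $Z_i\ge1$. If $Z_i=0$, then $\max C_i\ge\min C_{i+1}$, so $R(\max C_i)\le R(\min C_{i+1})$, and it is again at least $d$. Finally $\lambda_s>0$, because $\Lambda_s\ge|C_s|$.

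\medskip
$\bullet$ {\bf Step 4.} We identify the image. Let $\lambda$ be any sequence with $\pi(\lambda)=\kappa$ and $d\mid h_d(i)$ for new $i$. There is exactly one choice of integers $\Lambda_i$ and sets $C_i$ such that \eqref{hform} holds, $C_i\cap G=c_i\cap G$, and $C_i$ has one star for old $i$ and none for new $i$. If $(\Lambda,C)$ satisfies \eqref{clcond}, then it is a word, and by \eqref{hform} this word reduces to $u$. It therefore suffices to prove that $(\Lambda,C)$ satisfies \eqref{clcond} if and only if $\lambda$ is admissible.

Fix $i<s$, define $Z_i$ as above, and put
\[
X=h_d(i)-h_d(i+1),\qquad \hat\delta=\delta(c_i\cap G,c_{i+1}\cap G).
\]
We translate the condition $Z_i\ge\delta(C_i,C_{i+1})$ by means of \eqref{star} and \eqref{hform}.

\emph{Both indices new.} Here $X=dZ_i$ and $\delta(C_i,C_{i+1})=\hat\delta$. The condition is $X\ge d\hat\delta$.

\emph{$i$ old and $i+1$ new.} Here $X=dZ_i+d-t_i$, so $Z_i\ge0$ means $X\ge1$. Put $R=R_{\min c_{i+1}}$. Then $\delta(C_i,C_{i+1})=1$ exactly when $\hat\delta=1$ and $t_i\ge R$. If $\hat\delta=1$, we must therefore also exclude $1\le X\le d-R$. The condition is $X\ge1+(d-R)\hat\delta$.

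\emph{$i$ new and $i+1$ old.} Here $X=dZ_i+t_{i+1}$, so $Z_i\ge0$ means $X\ge0$. Put $R=R_{\max c_i}$. Then $\delta(C_i,C_{i+1})=1$ exactly when $\hat\delta=1$ and $t_{i+1}<R$. If $\hat\delta=1$, we must also exclude $0\le X<R$. The condition is $X\ge R\hat\delta$.

\emph{Both indices old.} Here $X=dZ_i+d-t_i+t_{i+1}$, and $X\ge d$ by the hypothesis on $\kappa$. Thus $Z_i\ge0$, and $Z_i\ge1$ if $t_i>t_{i+1}$. Since $\delta(C_i,C_{i+1})=1$ forces $t_i>t_{i+1}$, the condition holds automatically.

In the first three cases we have obtained exactly $X\ge\varepsilon(c_i,c_{i+1})$. The remaining condition $\Lambda_s\ge|C_s|$ says $h_d(s)\ge0$ if $s$ is new, which is part of (i). If $s$ is old it says $h_d(s)\ge1$, which holds because the parts of $\kappa$ are positive. So admissibility implies \eqref{clcond}. Conversely, \eqref{clcond} gives the required instances of (ii). It also gives $\Lambda_i\ge\sum_{\ell\ge i}|C_\ell|$, and hence (i) for every new $i$. \qed

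\medskip
We now prove the theorem by induction on the number of distinct moduli, showing also that the members of $\mathcal B$ are partitions whose parts differ by at least the smallest modulus. Let $\mathcal B'$ be the corresponding set for $\{1,\dots,n\}\setminus G$. If there is only one modulus, $\mathcal B'$ consists of the empty sequence.

The instances of (i) and (ii) with a modulus $d'>d$ involve only old indices. Deleting $G$ from their colors changes neither their moduli nor the values of $\varepsilon$ between them. Two old indices are neighbors in $\lambda$ if and only if they are neighbors in $\pi(\lambda)$. Moreover,
\[
\omega_{d'}(c)=\omega_d(c)+\omega_{d'}(c\setminus G),\qquad \rho_{d'}(c)=\rho_d(c)+\rho_{d'}(c\setminus G).
\]
So if $i$ is the $j$th old index, and a superscript indicates the sequence used,
\begin{equation}\label{same}
h^\lambda_{d'}(i)=h^{\pi(\lambda)}_{d'}(j).
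\end{equation}
Consequently $\lambda\in\mathcal B$ if and only if $\lambda$ is admissible and $\pi(\lambda)\in\mathcal B'$. By induction, the members of $\mathcal B'$ correspond to the tuples $(\mu_r)_{r\notin G}$ and satisfy the hypothesis of Proposition \ref{stage}. The proposition completes the induction. \qed

\medskip
\noindent{\bf Example.} With the moduli and residues of the example in the introduction, take $\mu_1=(8,5,2)$, $\mu_2=(9,3)$ and $\mu_3=(14,4)$. The modulus $3$ gives $\kappa=(8_1,5_1,2_1)$. For $d=2$ the order is $*_1<2<*_0<3$, and $\tau_2=(5,2)$, $\tau_3=(7,2)$. Omitting leading zeros, we get
\begin{align*}
\kappa&\longmapsto {*_0}\;{*_1}\;0\;{*_0} &&\text{(Step 1)}\\
&\longmapsto {*_0}\;{*_1}\;2\;2\;0\;{*_0} &&\text{(Step 2, $r=2$)}\\
&\longmapsto {*_0}\;{*_1}\;3\;2\;3\;2\;0\;{*_0} &&\text{(Step 2, $r=3$)}\\
&\longmapsto (16_1,13_{13},9_{23},5_2,2_1) &&\text{(Step 3)}.
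\end{align*}
The values of $h_2$ are $8,5,4,4,2$, and those at the old indices return $\kappa$.

\medskip
\noindent{\bf Remark.} If $M_1>M_2=\dots=M_n=1$, the only star plays the role of the letter $1$, and $\lambda=\Lambda$. Then $\mathcal B$ consists of the partitions satisfying \eqref{clcond} in which
\[
\lambda_i\equiv-R_1+\sum_{\ell\ge i}|c_\ell\setminus\{1\}|\pmod{M_1}
\]
whenever $1\in c_i$. This is the class in \cite[Theorem 3]{CL}.

\section{Proofs of Theorems \ref{over} and \ref{nogo}}

\noindent{\bf Proof of Theorem \ref{over}.} We handle the overlines with partial staircases, as in \cite{Lo,Ve}. Write $(a;q)_j=\prod_{i=0}^{j-1}(1-aq^i)$. In the setting of Lemma \ref{insert}, let $x(w)$ be the number of $r$'s in $w$. The lemma and the $q$-binomial theorem give
\begin{align}
\sum_w y^{x(w)}q^{|w|-|u|}\prod_{t=S+1}^{s(w)}(1+zq^{1-t})
&=(-yq;q)_S\sum_{j\ge0}\frac{(yq)^j}{(q;q)_j}\prod_{i=0}^{j-1}(z+q^{S+i})\notag\\
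&=\frac{(-yq;q)_\infty}{(zyq;q)_\infty},\label{qbin}
\end{align}
which does not depend on $u$.

We use the induction and notation of Section 3, now for pairs $(\lambda,T)$ with $\lambda$ any sequence of colored integers and $T\subseteq\{1,\dots,s\}$. We also show that a pair satisfying the conditions is an overpartition in which $\lambda_i-\lambda_{i+1}$ is at least the smallest modulus whenever $i+1\notin T$.

Put
\[
\tilde\lambda_i=\lambda_i+\theta_d(i)=\lambda_i+d\,\#\{t\in T:t>i\}.
\]
The conditions with modulus $d$ say that $\tilde\lambda$ is admissible. Let $\tilde\kappa=\pi(\tilde\lambda)$ have $S$ entries, and put
\[
T'=T\cap\{1,\dots,S\},\qquad \kappa_j=\tilde\kappa_j-d\,\#\{t\in T':t>j\}.
\]
Let $i$ be the $j$th old index and let $d'>d$. The terms with $g>d$ are the same in $\theta^{\lambda,T}_{d'}(i)$ and in $\theta^{\kappa,T'}_{d'}(j)$. The terms with $g\le d$ add up to $\tilde\lambda_i-\lambda_i$ and $\tilde\kappa_j-\kappa_j$, respectively. Applying \eqref{same} to $\tilde\lambda$, we obtain
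\[
h^\lambda_{d'}(i)+\theta^{\lambda,T}_{d'}(i)=h^\kappa_{d'}(j)+\theta^{\kappa,T'}_{d'}(j).
\]
Thus $(\lambda,T)$ satisfies the conditions if and only if $\tilde\lambda$ is admissible and $(\kappa,T')$ satisfies the conditions for $\{1,\dots,n\}\setminus G$.

Fix such a pair $(\kappa,T')$. By induction, $\tilde\kappa$ is a partition whose parts differ by at least $d$. By Proposition \ref{stage} so is $\tilde\lambda$, which proves the additional claim. The pairs $(\lambda,T)$ lying over $(\kappa,T')$ are obtained by choosing an admissible $\tilde\lambda$ with $\pi(\tilde\lambda)=\tilde\kappa$, and then any subset $T\setminus T'$ of $\{S+1,\dots,s\}$. We have
\[
|\lambda|-|\kappa|=|\tilde\lambda|-|\tilde\kappa|-d\sum_{t\in T\setminus T'}(t-1).
\]
Summing over the subset therefore contributes a factor $1+zq^{d(1-t)}$ for each $S<t\le s$, where $z$ is the weight assigned to $t$.

Split this range of $t$ according to the number of runs before and after the insertion of each letter $r\in G$. If $r=1$, we insert into the zero word, and the range is $1\le t\le x_1$. If $r>1$, at least $x_1$ runs are already present. In either case $z=z_r$ throughout the range belonging to $r$. Now sum over the insertions, the last one first, using \eqref{qbin} with $(q,y,z)$ replaced by $(q^d,y_rq^{-R_r},z_r)$. The weight of $(\kappa,T')$ is multiplied by
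\[
\prod_{r\in G}\prod_{k\ge1}\frac{1+y_rq^{dk-R_r}}{1-z_ry_rq^{dk-R_r}},
\]
and the induction is complete. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{nogo}.} If all the moduli equal $d$, then (i) and (ii) say that $h_d(s)\in d\mathbb Z_{\ge0}$ and $h_d(i)-h_d(i+1)\in d\,\delta(c_i,c_{i+1})+d\mathbb Z_{\ge0}$. These conditions have the form required in (a).

Conversely, assume (a) and suppose that $M_1>M_n$. Let $F_c(q)$ and $F_{cc'}(q)$ be the sums of $q^k$ over $D(c)$ and $D(c,c')$. Each is a polynomial divided by $1-q^L$, where $L$ is a common multiple of all the periods and moduli. The sequences with colors $c_1,\dots,c_s$ have generating function
\begin{equation}\label{factor}
F_{c_1c_2}(q)F_{c_2c_3}(q^2)\cdots F_{c_{s-1}c_s}(q^{s-1})F_{c_s}(q^s).
\end{equation}
Put $a=\{1\}$ and $b=\{n\}$. The coefficients of $y_1$, $y_n$ and $y_n^2$ in \eqref{product} force
\[
F_a=\frac{q^{M_1-R_1}}{1-q^{M_1}},\qquad F_b=\frac{q^{M_n-R_n}}{1-q^{M_n}},\qquad F_{bb}=\frac{q^{M_n}}{1-q^{M_n}}.
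\]

Let $p$ be a prime not dividing $L$, and let $\xi$ be a root of unity whose order is divisible by $p$. For $1\le i<p$ we have $\xi^{iL}\ne1$. So every $F_c(q^i)$ and $F_{cc'}(q^i)$ is regular at $\xi$, and $F_{bb}(\xi^i)\ne0$. The coefficient of $y_1y_n^{p-1}$ in \eqref{product} is a power of $q$ divided by $(1-q^{M_1})(q^{M_n};q^{M_n})_{p-1}$, so it too is regular at $\xi$. The color sequences contributing to it either have length $p-1$, or are of the form $b^jab^{p-1-j}$ with $0\le j<p$. Hence the sum of \eqref{factor} over the latter sequences is regular at $\xi$.

First take $\xi$ of order $pM_1$. Then $F_a(q^p)$ has a pole at $\xi$, while $F_b(q^p)$ does not, since $M_1\nmid M_n$. Every term other than that of $b^{p-1}a$ is regular, so this term must be regular too. This forces $F_{ba}(\xi^{p-1})=0$. The order of $\xi^{p-1}$ is divisible by $p$, so as $p$ varies we find infinitely many zeros of a rational function. Thus $F_{ba}=0$.

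Only the term of $ab^{p-1}$ now survives. Take $\xi$ of order $p$. Then $F_b(q^p)$ has a pole at $\xi$, which forces $F_{ab}(\xi)=0$, and as before $F_{ab}=0$.

The coefficient of $y_1y_n$ is therefore $F_{\{1,n\}}$, which has at most a simple pole at $q=1$. In \eqref{product} this coefficient is $F_aF_b$, which has a double pole there. This is a contradiction. \qed

\section{Partition identities}

For $n=2$, the inequalities in Theorem \ref{main} reduce to ones between consecutive parts. We write $a$, $b$ and $ab$ for the colors $\{1\}$, $\{2\}$ and $\{1,2\}$.

\begin{corollary}\label{two}
Let $M>N$, $1\le\alpha\le M$ and $1\le\beta\le N$. Then
\[
(-y_1q^\alpha;q^M)_\infty(-y_2q^\beta;q^N)_\infty
\]
generates the partitions in the colors $a,b,ab$ such that
\begin{itemize}
\item[(1)] consecutive parts differ by at least $N$, and by more than $N$ unless the larger has color $b$;
\item[(2)] parts of color $ab$ exceed $\beta$;
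\item[(3)] if $\nu_i$ is the number of parts smaller than $\lambda_i$ with color $b$ or $ab$, then
\[
\lambda_i\equiv
\begin{cases}
\beta\pmod N, & c_i=b,\\
\alpha+N\nu_i\pmod M, & c_i=a,\\
\alpha+\beta+N\nu_i\pmod M, & c_i=ab.
\end{cases}
\]
\end{itemize}
\end{corollary}

\noindent{\bf Proof.} Take $R_1=M-\alpha$ and $R_2=N-\beta$. Then $h_N(i)$ is $\lambda_i-N\nu_i$ if $c_i=a$, and $\lambda_i-N\nu_i-\beta$ otherwise. By Section 3, $\lambda\in\mathcal B$ if and only if $\lambda$ is admissible and $\pi(\lambda)$ is a partition into distinct parts congruent to $\alpha$ modulo $M$. The congruences involved are (3). When one of two consecutive parts has color $b$, condition (ii) is exactly (1). When neither does, $\lambda_i-\lambda_{i+1}$ exceeds $h_N(i)-h_N(i+1)$ by an amount between $0$ and $N$.

If $\lambda\in\mathcal B$, a difference of the latter kind is therefore at least $M>N$, and (2) holds because $\pi(\lambda)$ has positive parts. Conversely, assume (1)--(3). Then $h_N$ is weakly decreasing and drops strictly after each old index. Also $h_N(s)\ge0$, with strict inequality if $s$ is old. So $\lambda$ is admissible and $\pi(\lambda)$ has distinct positive parts. \qed

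\medskip
Now let $n$ be arbitrary. Suppose that $K$ divides every $M_r$, and that the $2^n-1$ sums $\sum_{r\in c}R_r$ are distinct modulo $K$. Condition (i) gives $\lambda_i\equiv-\sum_{r\in c_i}R_r\pmod K$, so each part determines its color, and Theorem \ref{main} becomes an identity for ordinary partitions. When all $M_r=K$, these identities include the dilations of Theorem \ref{cl} shown in \cite{CL} to give Andrews' two generalizations of Schur's theorem \cite{An1,An2}. For two moduli neither of which divides the other, take $(M,N,\alpha,\beta)=(9,6,1,2)$ in Corollary \ref{two}.

\begin{corollary}
The partitions of $m$ into distinct parts congruent to $1$ modulo $9$ or $2$ modulo $6$ are equinumerous with the partitions of $m$ such that
\begin{itemize}
\item[(1)] parts differ by at least $6$, with equality only between parts congruent to $2$ modulo $6$;
\item[(2)] each part is congruent to $2$ modulo $6$, or to $6\nu+1$ or $6\nu+3$ modulo $9$, where $\nu$ is the number of smaller parts not congruent to $1$ modulo $3$.
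\end{itemize}
\end{corollary}

\noindent{\bf Example.} For $m=30$ the two lists are
\begin{gather*}
(28,2),\ (20,10),\ (20,8,2),\ (19,10,1),\ (19,8,2,1),\\
(30),\ (27,3),\ (20,10),\ (20,8,2),\ (19,10,1).
\end{gather*}

Corteel and Lovejoy also allowed a minimal difference between the parts of $\mu_1$ \cite[Theorem 4]{CL}. Lemma \ref{insert} lets us impose any restrictions on all of the $\mu_r$ at once, although the resulting conditions are less simple than those of Theorem \ref{main}.

Let $\lambda$ satisfy \eqref{clcond}, and let $w^{(r)}$ be its word with the letters greater than $r$ deleted. Call a letter of $w^{(r)}$ \emph{final} if it is the last letter of a run of $w^{(r-1)}$. Suppose that an $r$ has position $p$ in $w^{(r)}$ and has $e$ final letters on its left. Give it the \emph{value} $e$ if it immediately follows a final letter, and $e+p$ otherwise.

\begin{corollary}\label{any}
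Let $\mathcal F_1,\dots,\mathcal F_n$ be any sets of partitions into distinct parts. Consider the partitions satisfying \eqref{clcond} in which, for every $r$, the values of the letters $r$ form a member of $\mathcal F_r$. Their generating function is $\prod_{r=1}^n\sum_{\mu\in\mathcal F_r}y_r^{\ell(\mu)}q^{|\mu|}$, where $\ell(\mu)$ is the number of parts.
\end{corollary}

\noindent{\bf Proof.} It suffices to show that the values of the $r$'s are the parts of the partition $\tau$ that takes $u=w^{(r-1)}$ to $w^{(r)}$ in Lemma \ref{insert}. As $r$ is the largest letter present, the slots of $u$ and of $u'$ are the gaps immediately following the final letters. This accounts for the parts $\le S$. Among the other $r$'s, the $j$th from the right lies in a gap of $u'$ with $f_j$ free gaps and $S-e$ slots on its right. Its position is thus $p=j+f_j+S-e$, and its value is $S+j+f_j$. \qed

\medskip
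For $r=1$ the values are $\lambda_i-\sum_{\ell\ge i}|c_\ell\setminus\{1\}|$ with $1\in c_i$. So \cite[Theorem 4]{CL} is a case in which only $\mathcal F_1$ is restricted. Corollary \ref{any} also covers \eqref{product} with negative $R_r$.

\section{Concluding remarks}

The hypothesis in Theorem \ref{nogo} that the conditions concern differences is needed. If the residues of the parts themselves may be prescribed, then \eqref{product} has a trivial interpretation using only the $n$ one-element colors, although this does not reduce to Theorem \ref{cl}. We do not know for which unequal moduli the product can be described by difference conditions on a bounded number of consecutive parts, when that number is allowed to exceed two.

\end{document}
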